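# Beyond $M_{T2}$ – The Exact Event Likelihood for Sleptons in Compressed Spectra at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact likelihood of a dilepton plus missing energy event in slepton pair production with a recoiling jet. An upper cut on $m_{T2}$ records only whether the event admits on-shell invisible momenta. We find all such momenta explicitly, for any masses and any recoil, in coordinates where the phase space measure is flat. Their volume is set by one angle $\theta$, obtained from a cubic equation, and the $m_{T2}$ cut amounts to $\theta>0$. The same formula applies to the $W$-pair and $\tau$-pair backgrounds, and so gives the most powerful parton-level discriminant. With full rapidity coverage, its advantage grows without bound as the mass splitting $\Delta$ goes to zero. Every classifier built from the standard boost-invariant variables retains an on-shell $W$-pair background of at least order $\Delta^4$, while the likelihood ratio removes it. The results are analytic, and no detector-level mass reach is claimed.

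## I. Introduction

Supersymmetric particles near the weak scale can still escape detection at the LHC if their masses lie close together. A slepton slightly heavier than the lightest neutralino is an important example, and is motivated by co-annihilation [1]. Pair production then gives two soft leptons, and a hard jet is needed to trigger on the event.

Han and Liu [2] showed that the dilepton $m_{T2}$ [3], used as an upper cut, isolates this signal. They estimated a discovery reach of about 150 GeV with 100 fb$^{-1}$ at 14 TeV. Barr and Scoville [4] made a similar proposal independently. Later work added the recoil variable $R_{\rm ISR}$ [5], and both experiments have searched this region [6–8]. The most recent ATLAS search uses boosted decision trees whose inputs include $m_{T2}$ at several trial masses. It excludes selectrons up to 300 GeV and smuons up to 350 GeV, for splittings between 2 and 100 GeV [7].

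Cheng and Han [9] proved that $m_{T2}$ is the smallest parent mass consistent with the event. It therefore determines the support of the signal distribution, and any improvement must come from the density on that support. This density is an integral over two unmeasured momenta, with singular Jacobians. In the matrix element method it is ordinarily evaluated numerically [10, 11], or replaced by a maximization [12]. Analytic distributions are known for one-dimensional projections of the event [13].

In this article, we obtain the fully differential density at arbitrary recoil. We use the characteristic cubic of a pencil of conics, which Refs. [14] introduced into $m_{T2}$ calculations as a test of whether solutions exist. We show that its roots also give the volume of the solutions and a uniform parametrization of them. We have not found either result in the literature. We then compare the resulting likelihood ratio with all classifiers built from the standard variables, however well they are trained.

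Section II derives the likelihood and Section III establishes the gain in sensitivity. Section IV discusses the limitations. The Appendix gives a second, purely transverse gain over the cuts of Ref. [2].

## II. Kinematics and analysis

We consider two parents with momenta $K_i$ and masses $M_i$. Each decays to a massless lepton $\ell_i$ and an invisible system of mass $m_i$, so that

$$K_i\cdot \ell_i=M_i\Delta_i,\qquad \Delta_i\equiv\frac{M_i^2-m_i^2}{2M_i}.\tag{1}$$

Here $\Delta_i$ is the lepton energy in the parent frame. For compressed sleptons it is close to the mass difference, and for a $W$ it is $m_W/2$.

We observe the lepton transverse momenta $\mathbf p_i=p_i\mathbf e_i$, their rapidities $\eta_i$, and the recoil

$$\mathbf P=\mathbf p_T^{\rm miss}+\mathbf p_1+\mathbf p_2=\mathbf K_{1T}+\mathbf K_{2T}.$$

Let $\chi\in(0,\pi)$ be the angle between $\mathbf e_1$ and $\mathbf e_2$. Let $\mathbf f_i\perp\mathbf e_i$ be the transverse unit vectors with $\mathbf f_1\cdot\mathbf e_2=\mathbf f_2\cdot\mathbf e_1=\sin\chi$. Then $\mathbf f_1\cdot\mathbf f_2=-\cos\chi$.

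We write the cross section as

$$d\sigma=F\prod_{i=1}^2\frac{d^3K_i}{2K_i^0}\frac{d\Omega_i}{4\pi},\tag{2}$$

where $\Omega_i$ is the decay direction in the parent frame. The weight $F$ contains the parton densities, the matrix element and any spin correlations, summed over unobserved radiation. It is arbitrary in this section.

From the event and the masses, we form

$$k_i=\frac{2M_i\Delta_i}{p_i\sin\chi},\qquad \lambda_1=(k_1^2k_2)^{1/3},\qquad\lambda_2=(k_1k_2^2)^{1/3},$$

$$a_1=\frac{1}{\lambda_1^2}\left(\frac{k_1^2}{4}-\frac{k_1k_2}{2}\cos\chi+k_1\,\mathbf P\cdot\mathbf f_2-M_1^2\right),\tag{3}$$

and $a_2$ by exchanging the labels 1 and 2. The cubic

$$C(t)=t^3+4a_1t^2+4a_2t+1$$

has a negative root $-\tau$, because $C(0)=1$. We define

$$\kappa=\tfrac12\sqrt\tau\,(\tau-4a_1),\qquad\theta=\arccos\kappa,\tag{4}$$

with $\theta=0$ for $\kappa\ge1$ and $\theta=\pi$ for $\kappa\le-1$. Since $C(t)=(t+\tau)(t^2-2\kappa t/\sqrt\tau+1/\tau)$, the other two roots have arguments $\pm\theta$. If there is more than one negative root, all three are negative and every choice gives $\theta=\pi$.

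**Result 1.** *For any masses, recoil and weight $F$,*

$$\boxed{\;\frac{d\sigma}{d^2p_1\,d\eta_1\,d^2p_2\,d\eta_2\,d^2P}=\frac{M_1M_2}{16\pi\,\Delta_1\Delta_2}\;\frac{\theta\,\langle F\rangle}{|\mathbf p_1\times\mathbf p_2|}\;}\tag{5}$$

*Here $\langle F\rangle$ is the uniform average of $F$ over the rectangle $|\psi|<\theta$, $0\le\phi<2\pi$. The parent momenta at each point are given by Eqs. (6), (8) and (11).*

The derivation has four steps.

**1. Solve the mass shell conditions.** Boost leg $i$ along the beam until $\eta_i=0$. In that frame write $\mathbf K_{iT}=K_i^\parallel\mathbf e_i+v_i\mathbf f_i$, and call the beam component $z_i$. With $L_i=M_i\Delta_i/p_i$, Eq. (1) and $K_i^2=M_i^2$ give

$$K_i^\parallel=\frac{M_i^2+v_i^2+z_i^2-L_i^2}{2L_i},\qquad K_i^0=K_i^\parallel+L_i.\tag{6}$$

For each leg we have

$$\frac{d\Omega}{4\pi}=\frac{M}{2\pi\Delta}\,d^2p\,d\eta\;\delta(2K\cdot\ell-2M\Delta),\qquad d^4K\,\delta(K^2-M^2)\,\delta(2K\cdot\ell-2M\Delta)=\frac{dv\,dz}{4M\Delta}.$$

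Hence

$$\frac{d^3K}{2K^0}\frac{d\Omega}{4\pi}=\frac{d^2p\,d\eta\,dv\,dz}{8\pi\Delta^2}.\tag{7}$$

**2. Impose the recoil.** The $\mathbf f_2$ component of $\mathbf K_{1T}+\mathbf K_{2T}=\mathbf P$ is

$$K_1^\parallel\sin\chi-v_1\cos\chi+v_2=\mathbf P\cdot\mathbf f_2,$$

and the $\mathbf f_1$ component follows by exchanging labels. Introduce complex coordinates $X_i$ through

$$v_i+iz_i=\tfrac12k_i\cos\chi+\lambda_iX_i.\tag{8}$$

Insert Eq. (6), multiply the two conditions by $k_1/\lambda_1^2$ and $k_2/\lambda_2^2$, and use $k_1\lambda_2=\lambda_1^2$ and $k_2\lambda_1=\lambda_2^2$. They become

$$G_1\equiv|X_1|^2+{\rm Re}\,X_2-a_1=0,\qquad G_2\equiv|X_2|^2+{\rm Re}\,X_1-a_2=0.\tag{9}$$

Projecting on $\mathbf f_1$ and $\mathbf f_2$ has Jacobian $\sin\chi$, so

$$\prod_i dv_i\,dz_i\;\delta^2(\mathbf K_{1T}+\mathbf K_{2T}-\mathbf P)=k_1k_2\sin\chi\;d^2X_1\,d^2X_2\,\delta(G_1)\,\delta(G_2).\tag{10}$$

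**3. Use the root of the cubic.** Completing squares gives

$$G_2-\tau G_1=\left|X_2-\frac\tau2\right|^2-\tau\left|X_1-\frac1{2\tau}\right|^2+\frac{C(-\tau)}{4\tau},$$

and the last term vanishes. We may replace $\delta(G_2)$ by $\delta(G_2-\tau G_1)$. The $X_2$ integral then gives $\frac12d\psi$, with

$$X_2=\frac\tau2+\sqrt\tau\,e^{i\psi}\left(X_1-\frac1{2\tau}\right),\qquad -\pi<\psi\le\pi.$$

**4. Integrate over the remaining circle.** Substituting this into $G_1$ gives

$$G_1=\left|X_1+\tfrac12\sqrt\tau\,e^{-i\psi}\right|^2-R^2,\qquad R^2=\frac{\cos\psi-\kappa}{2\sqrt\tau}.$$

The $X_1$ integral gives $\frac12d\phi$ for $|\psi|<\theta$, and zero otherwise. The solutions are

$$X_1=-\frac{\sqrt\tau}{2}\,e^{-i\psi}+Re^{i\phi},\qquad X_2=-\frac{e^{i\psi}}{2\sqrt\tau}+\sqrt\tau\,Re^{i(\phi+\psi)},\tag{11}$$

and $d^2X_1\,d^2X_2\,\delta(G_1)\delta(G_2)=\frac14\,d\psi\,d\phi$. This measure has total mass $\pi\theta$. Combining it with Eqs. (7) and (10) gives Eq. (5). ∎

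As a check, take $a_1=a_2=0$, for which $\theta=\pi/3$. Integrating over the imaginary parts first, the total mass is $\int dx\,dy\,[(y-x^2)(x-y^2)]^{-1/2}$ over $y>x^2$, $x>y^2$. In the variables $x^2/y$ and $y^2/x$ this factorizes and equals $\pi^2/3$, as required.

**Relation to $m_{T2}$.** Step 4 shows that real solutions exist exactly when $\kappa\le1$. For two equal legs, Ref. [9] shows that they exist exactly when $m_{T2}(m)\le M$. Apart from its boundary, the $m_{T2}$ cut is therefore the condition $\theta>0$. It discards the value of $\theta$, the factor $|\mathbf p_1\times\mathbf p_2|^{-1}$ and the average $\langle F\rangle$.

At $\mathbf P=0$, for example, the cubic factorizes with $\tau=(k_1/k_2)^{2/3}$ and $\kappa=\cos\chi+p_1p_2\sin^2\chi/(2\Delta^2)$. Equivalently,

$$\sin\frac\theta2=\sin\frac\chi2\,\sqrt{1-\frac{p_1p_2(1+\cos\chi)}{2\Delta^2}}.$$

The zero of the square root reproduces the known contransverse mass endpoint [15].

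**The average $\langle F\rangle$.** The recoil conditions make $K_i^\parallel$ linear in $v_1$ and $v_2$. Every component of both parent momenta is thus an affine function of the real and imaginary parts of $X_1$ and $X_2$. This has three consequences.

- If $F$ is a polynomial in the momenta, $\langle F\rangle$ is elementary. The $\phi$ average leaves only even powers of $R$, and hence a trigonometric polynomial in $\psi$. We then use $\langle e^{in\psi}\rangle=\sin(n\theta)/(n\theta)$. For instance, $\langle X_1\rangle=-\sqrt\tau\sin\theta/(2\theta)$.

- If $F=\exp{\rm Re}(c_1X_1+c_2X_2)$, which covers exponentially falling parton luminosities, one integral remains:
$$\langle F\rangle=\int_{-\theta}^{\theta}\frac{d\psi}{2\theta}\,e^{-\frac12{\rm Re}\left(c_1\sqrt\tau e^{-i\psi}+c_2e^{i\psi}/\sqrt\tau\right)}\,I_0\!\left(R\left|c_1+c_2\sqrt\tau e^{i\psi}\right|\right).$$

- For any bounded $F$, the integrand is bounded and the domain is a rectangle. No singular Jacobian is left.

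Equation (5) covers $WW$+jet, $tW$ and dileptonic $t\bar t$, with $M_i=m_W$ and $m_i=0$. Finite widths are included by integrating over $M_i$. Leptons from $Z\to\tau\tau$ or $W\to\tau\nu$ are included by integrating over the mass $m_i$ of the neutrino system.

## III. LHC sensitivity

Let $s$ and $b$ be the signal and background densities, and let $\Lambda=s/b$. Against the $W$-pair backgrounds the cross product cancels, leaving

$$\Lambda=\frac{M^2}{4\Delta^2}\,\frac{\theta_{\tilde\ell}}{\theta_W}\,\frac{\langle F_{\tilde\ell}\rangle}{\langle F_W\rangle}.\tag{12}$$

The two angles, and the two averages, are computed with the slepton and $W$ masses respectively. Other backgrounds add to the denominator. Acceptance cuts on the observed momenta do not change $\Lambda$.

By the Neyman–Pearson lemma [16], a cut on $\Lambda$ gives the least background at every signal efficiency. No cut-based or trained classifier using the same observables can do better, at any splitting or recoil.

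For event weights $w$, the analogue of $S/\sqrt B$ is $Z[w]=\int ws/(\int w^2b)^{1/2}$. When $\int s^2/b$ is finite, the Cauchy–Schwarz inequality shows that $Z$ is largest for $w=\Lambda$.

A rough evaluation of $\Lambda$ is enough. Suppose $r=w/\Lambda$ lies in $[1-\delta,1+\delta]$, and let a bar denote the average with weight $s^2/b$. Then

$$\overline{r^2}\le2\bar r-(1-\delta^2)\le\frac{\bar r^{\,2}}{1-\delta^2},$$

so $Z[w]\ge\sqrt{1-\delta^2}\,Z[\Lambda]$. This is the Kantorovich inequality. A 20% error in $\Lambda$ costs about 2% in significance at most.

We now show that the gain over existing methods can be arbitrarily large. Call a selection *boost invariant* if it depends only on $\mathbf p_1$, $\mathbf p_2$, $\eta_1-\eta_2$ and $\mathbf P$. This class contains every function of:

- the lepton $p_T$'s, the missing momentum and their azimuthal angles;
- $m_{\ell\ell}$, $\Delta R_{\ell\ell}$, $m_{\tau\tau}$ and $\cos\theta^*_{\ell\ell}=\tanh[(\eta_1-\eta_2)/2]$;
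- $m_T$, $R_{\rm ISR}$, and $m_{T2}$ at any trial masses.

Further transverse jet variables can be appended to $\mathbf P$ without changing the argument. The class thus includes the kinematic cuts of Ref. [2] and the ATLAS classifier inputs [7], with two possible exceptions. These are the missing momentum significance and a polar angle in the dilepton frame, which are covered only insofar as they are boost invariant.

We fix $M$ and the production distributions and let $\Delta\to0$, with no lepton threshold or rapidity cut. The background consists of on-shell $W$ pairs decaying directly to $e$ or $\mu$. We take $F_W$ to be continuous, and zero beyond the limit set by the collider energy $E_{\rm cm}$.

With $K^-=K^0-K^z$, define

$$h(\omega,\mathbf P)=\int\prod_i\frac{d^3K_i}{2K_i^0}\;F_W^+\;\delta\!\left(\omega-\ln\frac{K_2^-}{K_1^-}\right)\delta^2(\mathbf K_{1T}+\mathbf K_{2T}-\mathbf P),$$

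where $F_W^+$ is the weight with both leptons emitted along $+z$. To an observed event we assign $\omega=\eta_1-\eta_2+\ln(p_1/p_2)$.

**Result 2.** *Fix a signal efficiency $\epsilon\in(0,1)$, and assume that $h(\omega,\mathbf P)>0$ for more than a fraction $1-\epsilon$ of the signal. There are constants $c,N>0$ such that the following hold for all small $\Delta$.*

*(a) Every boost-invariant selection of efficiency at least $\epsilon$ has background $B\ge c\,\Delta^4$.*

*(b) The cut on $\Lambda$ with efficiency $\epsilon$ has*

$$B\le9\left(\frac{E_0^2}{m_W^2-4E_0^2}\right)^2\sigma_W(E_0),\qquad E_0=N\Delta.\tag{13}$$

*Here $\sigma_W(E_0)$ is the dilepton cross section with both $W$ energies above $m_W^2/(4E_0)$. It vanishes for $E_0<m_W^2/(2E_{\rm cm})$.*

The ratio of the two backgrounds thus grows at least as fast as $1/\sigma_W(N\Delta)$, and becomes infinite at a nonzero splitting. The assumption on $h$ is mild, since $W$ pairs can populate $|\omega|$ up to about $2\ln(E_{\rm cm}/m_W)\approx10$.

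*Proof of (a).* Take a $W$ of rapidity $y$, and set $\mathbf u=\mathbf K_T/m_W$, $\gamma=\sqrt{1+u^2}$ and $E_*=m_W/2$. Equation (1) reads

$$p\gamma\cosh(\eta-y)=E_*+\mathbf u\cdot\mathbf p.$$

On each of its two branches,

$$\frac{d\Omega}{4\pi}=\frac{d^2p}{4\pi E_*\sqrt{(E_*+\mathbf u\cdot\mathbf p)^2-\gamma^2p^2}}\;\longrightarrow\;\frac{d^2p}{\pi m_W^2}\qquad(p\to0).\tag{14}$$

On the branch $\eta>y$, the lepton direction tends to $+z$ and $pe^\eta\to m_W^2/K^-$. If both leptons are on this branch, $\omega\to\ln(K_2^-/K_1^-)$.

Put $x=(\mathbf p_1/\Delta,\mathbf p_2/\Delta,\eta_1-\eta_2,\mathbf P)$, and write the background measure as $\Delta^4b_\Delta(x)\,dx$. Keep only the contribution of this branch. It is an integral over $\mathbf K_{1T}$ and $y_1+y_2$, with $y_1-y_2$ fixed by $\eta_1-\eta_2$. Continuity of $F_W$ and Fatou's lemma give

$$\liminf_{\Delta\to0}b_\Delta(x)\ge\frac{h(\omega,\mathbf P)}{\pi^2m_W^4}.$$

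For given slepton momenta and decay angles, the signal lepton momenta are exactly proportional to $\Delta$. The signal therefore has a probability density $\hat s(x)$ that does not depend on $\Delta$. Define

$$U_n=\{x:\ \hat s(x)\le n,\ \ b_\Delta(x)\ge1/n\ \text{ for all }\Delta<1/n\}.$$

These sets increase with $n$, and their union contains almost every $x$ with $h>0$. So for some $n$ and some $\epsilon'>0$, the set $U_n$ contains a fraction $1-\epsilon+\epsilon'$ of the signal.

Any selection of efficiency at least $\epsilon$ then meets $U_n$ in a set of signal probability at least $\epsilon'$. That set has volume at least $\epsilon'/n$. Hence $B\ge\epsilon'\Delta^4/n^2$ for $\Delta<1/n$. ∎

*Proof of (b).* Choose $N$ so that both lepton energies are below $E_0=N\Delta$ in at least a fraction $\epsilon$ of the signal. By the scaling above, $N$ does not depend on $\Delta$.

Consider a $W$ of energy $m_W\cosh\zeta$. For isotropic decay, the lepton energy is uniform on $[E_*e^{-\zeta},E_*e^{\zeta}]$, the familiar box spectrum (see, e.g., Ref. [17]). Set $q=E_0/E_*<1$ and $t=e^{-\zeta}$. The lepton energy can be below $E_0$ only if $t<q$, which requires a $W$ energy above $m_W^2/(4E_0)$. The probability is then

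$$\frac{t(q-t)}{1-t^2}\le\frac{q^2}{4(1-q^2)}=\frac{E_0^2}{m_W^2-4E_0^2}.$$

Relative to isotropic decay, the angular distribution of each $W$ is described by 3 times a projector in spin space. Polarization and spin correlations therefore raise the joint probability by at most a factor of 9.

This proves Eq. (13) for the energy cut, and the cut on $\Lambda$ does at least as well [16]. Finally, the two $W$'s cannot both have energy above $E_{\rm cm}/2$. ∎

The mechanism is simple. A $W$ most easily gives a lepton of low $p_T$ by emitting it along the beam, where it remains energetic. A boost-invariant classifier cannot tell a pair of such leptons from a soft central pair. A laboratory lepton energy already appears in one cut of Ref. [4], where it is combined with the jet–lepton distance.

## IV. Discussions

The $m_{T2}$ bound is the support of the explicit density (5). Using the whole density gives the optimal parton-level test. Result 2 and the Appendix identify two separate sources of gain, each unbounded in its own limit.

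We have not obtained a new mass reach, and we do not claim a number beyond the ATLAS limits [7]. There are three reasons.

First, Result 2 is asymptotic. At 14 TeV the background vanishes only for $E_0<0.23$ GeV, which is far below lepton thresholds. At $E_0=10$ GeV, Eq. (13) requires only that both $W$ energies exceed about 160 GeV. A finite rapidity acceptance also removes some of the forward leptons responsible for part (a). For realistic splittings, Eq. (12) remains optimal, but the gain is finite and must be evaluated numerically.

Second, Result 2 concerns direct decays of on-shell $W$ pairs. In Table I of Ref. [2], $t\bar t$ and $\ell\ell\nu\nu$+jet make up between 47% and 83% of the final background. Leptons from $\tau$'s and off-shell $W$'s are described by Eq. (5), but do not obey Eq. (13). Non-prompt leptons need a measured density.

Third, an experimental analysis must fold Eq. (5) with the detector response and account for uncertainties in $F$.

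Result 1 does not require a compressed spectrum. It holds for any two decays to a massless visible particle and an invisible system. It can therefore be used for mass fits, for $H\to WW^*$, and for the diphoton signals of gauge mediation.

## Appendix A: Comparison to transverse cuts

We show here that the likelihood also gains when rapidities are ignored. We work to leading order in $\Delta$ at fixed $\mathbf P$, in the setting of Result 2, and measure lepton momenta in units of $\Delta$.

Sum Eq. (14) over the branches and integrate over rapidities. The $W$-pair density then tends to a constant in $\mathbf p_1$ and $\mathbf p_2$, uniformly on bounded sets. Taking this constant to be positive, the background is proportional to the selected volume in $d^2p_1\,d^2p_2$.

Let $x_i$ be the component of $\mathbf p_i$ along $\mathbf P$. We allow any combination of upper cuts on:

- the two lepton $p_T$'s;
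- $m_{T2}(\mu)$, for any trial masses $\mu>0$;
- $x_1+x_2$, which is a lower cut on $R_{\rm ISR}=\mathbf p_T^{\rm miss}\cdot\mathbf P/P^2$.

**Result 3.** *Suppose the slepton pair mass is at most $Q_0$, and each slepton carries at least a fraction $r$ of the recoil along $\mathbf P$. At signal efficiency $\epsilon$, any such cuts and the optimal transverse selection satisfy*

$$\frac{B_{\rm cuts}}{B_{\rm opt}}\ge\frac{\left[\epsilon rP-M^2/(2rP)\right]^4}{9Q_0^2(Q_0^2+P^2)},\tag{15}$$

*whenever the bracket is positive. The bound grows as $P^2$ at large recoil.*

**The cuts contain a large region.** A cut on $m_{T2}(\mu)$ is a cut on

$$d=\inf_{\mathbf u_1+\mathbf u_2=\mathbf P/\mu}\ \max_i\left(p_i\sqrt{1+u_i^2}-\mathbf u_i\cdot\mathbf p_i\right).$$

Let $g(u)=\sqrt{1+u^2}-u$, which is decreasing. Suppose the cuts accept an event with $x_1,x_2\ge x_0>0$. By the Cauchy–Schwarz inequality, the $i$th term is at least $x_i\,g(u_i^\parallel)$, where $u_i^\parallel$ is the component along $\mathbf P$. One leg has $u_i^\parallel\le P/(2\mu)$, so this event has $d\ge x_0\,g(P/2\mu)$.

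Now take any event with $p_1,p_2\le x_0$ whose leptons lie on opposite sides of $\mathbf P$, at angles $\varphi_1,\varphi_2\ge\pi/6$ with $\varphi_1+\varphi_2<\pi$. Split $\mathbf P/\mu$ along the two lepton directions. The sine rule gives $u_1,u_2\ge P/(2\mu)$, so $d\le x_0\,g(P/2\mu)$.

This event also has no larger $p_T$'s and no larger $x_1+x_2$ than the first, so it passes all the cuts. Such events fill a volume $\pi^2x_0^4/9$.

**The efficiency forces $x_0$ to be large.** Now let $\mathbf u_i=\mathbf K_{iT}/M$ refer to the true sleptons. Their decays are isotropic, so $x_i$ is uniform on $[-1/H_i,H_i]$, where

$$H_i=u_i^\parallel+\sqrt{1+(u_i^\parallel)^2}\ge H\equiv2rP/M.$$

Therefore ${\rm Prob}[\min_ix_i<x_0]\le2x_0/H+2/H^2$. Cuts of efficiency $\epsilon$ must accept an event with $x_1,x_2\ge x_0$ for every positive $x_0<\epsilon H/2-1/H$. Their volume is thus at least $(\pi^2/9)(\epsilon H/2-1/H)^4$.

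**The signal occupies a small region.** In $2+1$ dimensions, define $V_i=(\sqrt{1+u_i^2},\mathbf u_i)$ and $\ell_{iT}=(p_i,\mathbf p_i)$. Equation (1) implies $V_i\cdot\ell_{iT}\le1$.

Write $Q_0=2M\cosh\rho$ and $V_1+V_2=2V'\cosh\rho'$, with $V'$ a unit vector. Since $V_1\cdot V_2\le K_1\cdot K_2/M^2$, we have $\rho'\le\rho$. Each $V_i$ has rapidity $\rho'$ relative to $V'$.

Let $V$ be the unit vector with spatial part $\mathbf P/Q_0$. Its rapidity relative to $V'$ is

$${\rm arsinh}\frac{P}{2M\cosh\rho'}-{\rm arsinh}\frac{P}{2M\cosh\rho}\le\ln\frac{\cosh\rho}{\cosh\rho'}\le\rho-\rho'.$$

Each $V_i$ therefore has rapidity at most $\rho$ relative to $V$, and $V\cdot\ell_{iT}\le e^\rho\le Q_0/M$. This confines each lepton to an ellipse of area $\pi(Q_0/M)^2\sqrt{1+P^2/Q_0^2}$.

The whole signal thus lies in a volume $\pi^2Q_0^2(Q_0^2+P^2)/M^4$, and the optimal selection needs no more. Dividing the two volumes gives Eq. (15). ∎
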